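\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{reduction}{Reduction rule}

\newcommand{\AND}{\textsc{and}}
\newcommand{\OR}{\textsc{or}}
\newcommand{\NAND}{\textsc{nand}}
\newcommand{\PSPACE}{\ensuremath{\mathsf{PSPACE}}}
\newcommand{\tow}{\mathrm{tow}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ini}{\mathrm{ini}}
\newcommand{\tar}{\mathrm{tar}}
\newcommand{\st}[1]{\mathsf{#1}}

\title{The Limits of Fixed-Parameter Algorithms for Constraint Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Non-deterministic constraint logic (NCL) is \PSPACE-complete on graphs built from \AND{} and \OR{} vertices, yet it is fixed-parameter tractable (FPT) in the number of \OR{} vertices. We determine how far this tractability extends. First, we replace the number of \OR{} vertices by the treedepth $d$ of the graph that records which of them interact. NCL remains FPT, with a running time that is a tower of exponentials of height $O(d)$, and it is \PSPACE-complete already for $d=O(\log^* n)$. The tower is therefore necessary unless $\mathsf P=\PSPACE$. The same lower bound holds for 3-SAT reconfiguration and for 4-recoloring parameterized by treedepth. Second, we let an arbitrary finite Boolean constraint language take the place of the \AND{} vertices, and we prove a dichotomy with an explicit criterion. Either reconfiguration with $k$ additional 3-clauses can be solved in time $8^k\cdot\poly(n)$, or it is \PSPACE-complete for $k=1$. For instance, a single \OR{} constraint makes the reconfiguration of Horn formulas \PSPACE-complete.
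\end{abstract}

\section{Introduction}

Hearn and Demaine~\cite{HD} designed non-deterministic constraint logic (NCL) as a starting point for hardness proofs, and it has become the standard one for sliding-block puzzles and reconfiguration problems. An instance consists of a graph with red edges of weight one and blue edges of weight two, together with two orientations that give every vertex in-weight at least two. The task is to transform one orientation into the other by reversing one edge at a time, without ever violating this requirement. Two kinds of vertices suffice for \PSPACE-completeness. An \OR{} vertex has three blue edges, and an \AND{} vertex has one blue and two red edges.

The simpler the hard instances are, the more useful the model is. Hatanaka, Hommelsheim, Ito, Kobayashi, M\"uhlenthaler and Suzuki~\cite{HHIKMS} asked whether one can economize on the building blocks. Among other results, they showed that NCL with $k$ \OR{} vertices can be solved in time $2^{O(k)}\cdot\poly(n)$, however many \AND{} vertices there are. This raises two questions. Hard instances need many \OR{} vertices, but how intricately must these vertices interact? And is the algorithm a special case of a general principle, by which a tractable reconfiguration problem stays tractable when a few \OR{} constraints are added? We answer the first question up to a constant factor in treedepth, and the second for all finite Boolean constraint languages.

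\paragraph*{Our Contribution}

\begin{table}[t]
\centering
\caption{Overview of the results. Here $\tow(h)$ is a tower of $h$ exponentials, and polynomial factors are omitted.}
\label{tab:overview}
\begin{tabular}{l|l|l|l}
\toprule
Problem & Parameter & Algorithm & \PSPACE-complete for\\
\midrule
NCL & $k=$ \# of \OR{} vertices & $2^{O(k)}$ \cite{HHIKMS} & \\
NCL & $d=$ \OR-depth & $\tow(O(d))$ (Thm.~\ref{thm:algo}) & $d=O(\log^*n)$ (Thm.~\ref{thm:hard})\\
3-SAT reconfiguration & $d=$ treedepth & $\tow(O(d))$ (Lem.~\ref{lem:kernel}) & $d=O(\log^*n)$ (Thm.~\ref{thm:hard})\\
4-recoloring & $d=$ treedepth & FPT \cite{Wro} & $d=O(\log^*n)$ (Thm.~\ref{thm:hard})\\
stable languages & $k=$ \# of extra clauses & $8^k$ (Thm.~\ref{thm:dich}) & \\
all other languages & $k=$ \# of extra clauses & & $k=1$ (Thm.~\ref{thm:dich})\\
\bottomrule
\end{tabular}
\end{table}

Our results are listed in Table~\ref{tab:overview}. Two \OR{} vertices \emph{interact} if they are joined by a walk whose edges alternate in color. These are the walks along which one of them can take in-weight away from the other. The \emph{\OR-depth} is the treedepth of the resulting graph on the \OR{} vertices. It is at most the number of \OR{} vertices and can be arbitrarily smaller.

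We show that NCL is FPT in the \OR-depth, and that it is \PSPACE-complete on $n$-vertex graphs of \OR-depth $O(\log^*n)$. On the other side, our algorithm runs in polynomial time when the \OR-depth is at most a small constant times $\log^*n$. The threshold for capturing \PSPACE{} is thus $\Theta(\log^*n)$.

The lower bound reaches beyond NCL. We prove that 4-recoloring is \PSPACE-complete on graphs of treedepth $O(\log^*n)$, although it is FPT in the treedepth~\cite{Wro}. So this fixed, natural graph problem is FPT, but has no FPT algorithm with an elementary dependence on the parameter unless $\mathsf P=\PSPACE$. The proof alternates two constructions. From $N$ counters modulo $N$ we build a tape of length $N$ whose cells are all siblings in a tree. From such a tape we build a counter with an exponentially larger modulus. Each round adds one level to the tree.

For the second question we consider formulas over a finite Boolean language $\Gamma$ with $k$ additional 3-clauses. The \AND{} vertices correspond to the language of 2-clauses. We show that the problem is FPT in $k$ if the connected components of all $\Gamma$-constraints are described by 2-clauses, or by unit clauses, implications and negative clauses, or by the duals of the latter. In every other case it is \PSPACE-complete with one additional clause. The reason is that every remaining tractable language can express an implication that is switched on and off by a third variable. A single \OR{} constraint then serves as a three-phase clock that drives an arbitrary reversible computation.

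\paragraph*{Related Work}

Wrochna~\cite{Wro} proved that recoloring and several other reconfiguration problems are \PSPACE-complete on graphs of bounded bandwidth, and van der Zanden~\cite{Zan} did the same for planar NCL. Token sliding has recently been shown to be hard even at treewidth two~\cite{TSTJ}. Connected graphs of bounded bandwidth have treedepth $\Theta(\log n)$. Wrochna also gave an FPT algorithm for $H$-recoloring parameterized by treedepth and $|H|$. It merges identical subtrees, as we do in Section~\ref{sec:twins}. We know of no earlier lower bound that explains the non-elementary cost of this method. Gima et al.~\cite{GIKO} showed that reconfiguration of vertex sets defined in monadic second-order logic is \PSPACE-complete on forests of depth three. The problems in our lower bound are polynomial-time solvable at every fixed depth.

Using a small counter to address the bits of a larger one is an idea of Stockmeyer~\cite{Sto}. Frick and Grohe~\cite{FG} used it for non-elementary lower bounds on model checking, where the formula is part of the input. We also rely on the treatment of symmetric computation by Lewis and Papadimitriou~\cite{LP}, on the reversible simulation of Lange, McKenzie and Tapp~\cite{LMT}, and on the forbidding paths of Bonsma and Cereceda~\cite{BC}.

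Gopalan et al.~\cite{GKMP}, with corrections by Schwerdtfeger~\cite{Sch}, classified reconfiguration over a Boolean language without additional clauses. The clause types in our criterion also occur in their work on connectivity of the whole solution graph. The algorithm of~\cite{HHIKMS} rests on a result of Hatanaka, Ito and Zhou~\cite{HIZ} on binary constraints with few non-Boolean variables. Section~\ref{sec:remove} can be seen as a variant of that result.

\paragraph*{Organization}

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:algo} gives the algorithm for \OR-depth, and Section~\ref{sec:hard} the matching lower bound. Section~\ref{sec:dich} proves the dichotomy. We close with open problems in Section~\ref{sec:concl}. Two encodings used in Section~\ref{sec:hard} are verified in the appendix.

\section{Preliminaries}\label{sec:prelim}

An \emph{\AND/\OR{} graph} is a cubic graph in which every vertex is an \AND{} vertex or an \OR{} vertex. As in~\cite{HHIKMS}, parallel edges and loops are allowed, and a loop contributes its weight once to the in-weight of its vertex. An orientation is \emph{feasible} if every vertex has in-weight at least two. By NCL we mean the configuration-to-configuration problem: given two feasible orientations, decide whether a sequence of single edge reversals leads from one to the other through feasible orientations.

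An \OR{} vertex with a loop is satisfied by every orientation. We call the other \OR{} vertices \emph{proper}. A walk is \emph{alternating} if consecutive edges have different colors, so all its inner vertices are \AND{} vertices. The \emph{\OR{} graph} has the proper \OR{} vertices as its vertices. Two of them are adjacent if they are joined by an alternating walk, possibly a single edge. This graph can be computed in polynomial time.

An \emph{elimination forest} of a graph is a rooted forest on its vertices in which adjacent vertices are ancestor and descendant. The \emph{depth} of a rooted forest is the largest number of vertices on a root-to-leaf path. The \emph{treedepth} of a graph is the least depth of an elimination forest. For treedepth $d$, an optimal forest can be found in time $2^{O(d^2)}\cdot\poly(n)$~\cite{RRSS}. The \emph{\OR-depth} of an \AND/\OR{} graph is the treedepth of its \OR{} graph. We put $\tow(0)=1$ and $\tow(h+1)=2^{\tow(h)}$, and $\log^*n$ is the least $h$ with $\tow(h)\ge n$.

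Two Boolean assignments are \emph{adjacent} if they differ in one variable. The \emph{reconfiguration problem} for a formula asks whether two given solutions are \emph{connected}, that is, joined by a walk of solutions. The treedepth of a formula is that of the graph on its variables in which two variables are adjacent if they share a clause. No clause contains a variable twice. A formula is \emph{IHSB$-$} if all its clauses have the form $x$, $\neg x\vee y$ or $\neg x_1\vee\dots\vee\neg x_r$. Negating all literals gives the \emph{IHSB$+$} formulas. The \emph{implication digraph} of a formula has the literals as vertices, and the arcs $\neg\lambda\to\lambda'$ and $\neg\lambda'\to\lambda$ for every 2-clause $\lambda\vee\lambda'$.

The \emph{4-recoloring} problem asks whether two proper 4-colorings of a graph are connected by recoloring one vertex at a time through proper colorings. All these problems lie in \PSPACE{} by Savitch's theorem.

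\section{NCL parameterized by OR-depth}\label{sec:algo}

This section is devoted to the following algorithm.

\begin{theorem}\label{thm:algo}
NCL on \AND/\OR{} graphs with $n$ vertices and \OR-depth $d$ can be solved in time $\tow(O(d))\cdot\poly(n)$.
\end{theorem}

We first remove the \AND{} vertices, which leaves a formula of small treedepth. We then shrink this formula to a size that depends only on $d$.

\subsection{Removing the AND vertices}\label{sec:remove}

We state the first two lemmas in the generality needed in Section~\ref{sec:dich}. In both, $\varphi$ is a 2-CNF, IHSB$-$ or IHSB$+$ formula, and $Z$ is the set of variables that have a literal on a directed cycle of its implication digraph.

\begin{lemma}\label{lem:geo}
Adjacent solutions of $\varphi$ agree on $Z$. Any two solutions that agree on $Z$ are joined by a walk of solutions that flips exactly the variables on which they differ, once each.
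\end{lemma}

\begin{proof}
The literals on a cycle have the same value in every solution, and they involve at least two variables. This proves the first statement.

Let $\sigma\ne\tau$ be solutions that agree on $Z$, and let $L$ be the set of literals that are true in $\sigma$ and false in $\tau$. No cycle meets $L$, so some $\lambda\in L$ has no incoming arc from $L$. Make $\lambda$ false in $\sigma$. This violates no unit clause, since $\tau$ is a solution. If it violated a 2-clause, there would be an arc $\lambda'\to\lambda$ with $\lambda'$ true in $\sigma$. Then $\lambda'$ would be false in $\tau$ and hence in $L$, a contradiction. For 2-CNF formulas the claim follows by induction on $|L|$.

If $\varphi$ is IHSB$-$, arcs into positive literals come from positive literals. So we can choose $\lambda$ positive whenever $L$ contains a positive literal, and then the flip violates no negative clause. Otherwise $\sigma\le\tau$. The new assignment is then still at most $\tau$, so it satisfies the negative clauses. The case IHSB$+$ is dual.
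\end{proof}

\begin{lemma}\label{lem:proj}
Let $\chi$ be any formula on a set $Y$ of variables, and let $\sigma,\tau$ be solutions of $\varphi\wedge\chi$ that agree on $Z$. Let $\Pi$ be the set of restrictions to $Y$ of those solutions of $\varphi\wedge\chi$ that agree with $\sigma$ on $Z$. Then $\sigma$ and $\tau$ are connected if and only if $\sigma|_Y$ and $\tau|_Y$ are connected within $\Pi$.
\end{lemma}

\begin{proof}
A walk from $\sigma$ never changes $Z$, so it restricts to a walk in $\Pi$. Conversely, take two solutions that agree with $\sigma$ on $Z$ and whose restrictions are equal or adjacent. Along the walk of Lemma~\ref{lem:geo} between them, the restriction to $Y$ changes at most once. Hence $\chi$ holds throughout.
\end{proof}

Now let $G$ be an \AND/\OR{} graph, and regard each edge that is not a loop as a Boolean variable. An \AND{} vertex $a$ gives two 2-clauses, one for each red edge, saying that this edge or the blue edge points to $a$. If $a$ has a red loop, it gives a unit clause instead. Let $\varphi$ consist of these clauses. Let $\chi$ consist of the 3-clauses of the proper \OR{} vertices, and let $Y$ be the set of edges at these vertices. The feasible orientations are the solutions of $\varphi\wedge\chi$.

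An arc of the implication digraph of $\varphi$ says that if some edge points away from an \AND{} vertex $a$, then a certain edge of the other color points to $a$. Directed paths therefore correspond to alternating walks.

Let $\sigma$ and $\tau$ be the given orientations. If they differ on $Z$, the answer is no. Otherwise let $U_0$ consist of the unit clauses of $\varphi$ and the literals over $Z$ that are true in $\sigma$. We define a formula $\psi$ on $Y$ with the following clauses:
\begin{enumerate}
\item[(1)] the clauses of $\chi$;
\item[(2)] the unit clause $\lambda$, for each literal $\lambda$ over $Y$ that is reachable from $U_0$;
\item[(3)] the clause $\neg\mu\vee\neg\mu'$, for all literals $\mu,\mu'$ over $Y$ such that a path of positive length leads from $\mu$ to $\neg\mu'$. This is a unit clause if $\mu=\mu'$.
\end{enumerate}

\begin{lemma}\label{lem:psi}
The orientations $\sigma$ and $\tau$ are connected if and only if $\sigma|_Y$ and $\tau|_Y$ are connected as solutions of $\psi$. If $G$ has \OR-depth $d$, then $\psi$ has treedepth at most $3d$.
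\end{lemma}

\begin{proof}
By Lemma~\ref{lem:proj}, the first statement follows once we show that $\Pi$ is the solution set of $\psi$. Every member of $\Pi$ satisfies $\psi$. Conversely, let $\eta$ be a solution of $\psi$. Let $U$ be the set of literals reachable from $U_0$ or from a true literal of $\eta$.

Suppose that $U$ contains a literal and its negation. By contraposition there is a path from $\mu$ to $\neg\mu'$ for two starting literals $\mu,\mu'$. If both are in $U_0$, this contradicts the fact that $\sigma$ is a solution. If exactly one is in $U_0$, it contradicts (2), and if neither is, it contradicts (3). We can thus make all of $U$ true and keep the values of $\sigma$ elsewhere. Each clause of $\varphi$ contains a literal of $U$ or is untouched, so $\eta\in\Pi$.

Take an elimination forest of the \OR{} graph. Assign each edge in $Y$ to its highest proper \OR{} endpoint, and replace each vertex of the forest by a path of its at most three assigned edges. A clause of type (1) involves edges at a single \OR{} vertex. A clause of type (3) comes from an alternating walk, so it involves edges at two equal or adjacent vertices of the \OR{} graph. In both cases its variables lie on one root-to-leaf path.
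\end{proof}

\subsection{Removing identical subtrees}\label{sec:twins}

Consider a formula with at most three literals per clause and an elimination forest of depth $D$. Attach each clause to its deepest variable, and describe each literal by its sign and the depth of its variable. Label each variable by its initial value, its target value and the set of attached clauses. There are $2^{O(D^3)}$ possible labels. We regard the roots of the forest as siblings.

\begin{reduction}\label{rule:twin}
If two sibling subtrees are isomorphic as labeled trees, delete one of them together with its attached clauses.
\end{reduction}

\begin{lemma}\label{lem:kernel}
3-SAT reconfiguration on formulas of size $n$ and treedepth $D$ can be solved in time $\tow(O(D))\cdot\poly(n)$.
\end{lemma}

\begin{proof}
The rule preserves the answer. A walk for the old formula restricts to one for the new formula. In the other direction, we repeat every flip in the retained subtree in the deleted copy immediately afterwards. The copy then always has the current or the previous assignment of the retained subtree, under the same values of the ancestors. Hence its clauses are satisfied.

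The rule can be applied exhaustively in polynomial time, from the leaves upwards. Let $t_i$ be the number of labeled trees of depth at most $i$ to which it does not apply. Then $t_{i+1}\le 2^{O(D^3)}\cdot2^{t_i}$, so $t_D\le\tow(O(D))$. In the reduced forest every set of siblings has at most $t_D$ members. So $\tow(O(D))$ variables remain, and we can search through all assignments.
\end{proof}

Theorem~\ref{thm:algo} follows from Lemmas~\ref{lem:psi} and~\ref{lem:kernel}.

\section{NCL at iterated-logarithmic OR-depth}\label{sec:hard}

We now show that the tower cannot be avoided.

\begin{theorem}\label{thm:hard}
There is a constant $C$ for which the following problems are \PSPACE-complete:
\begin{enumerate}
\item[(a)] NCL on \AND/\OR{} graphs with $n$ vertices and \OR-depth at most $C\log^*n$;
\item[(b)] 3-SAT reconfiguration on formulas with $n$ variables and treedepth at most $C\log^*n$;
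\item[(c)] 4-recoloring on graphs with $n$ vertices and treedepth at most $C\log^*n$.
\end{enumerate}
\end{theorem}

Four colors is the least possible number in (c) unless $\mathsf P=\PSPACE$, since 3-recoloring is in $\mathsf P$~\cite{CHJ}. For $\varepsilon=1/(2C)$ and $d\le C\log^*n$ we have $\tow(\lfloor\varepsilon d\rfloor)\le n$. This gives the following consequence.

\begin{corollary}
There is an $\varepsilon>0$ such that, unless $\mathsf P=\PSPACE$, none of the three problems can be solved in time $\tow(\lfloor\varepsilon d\rfloor)\cdot\poly(n)$, where $d$ is the \OR-depth or the treedepth, respectively. In particular, none has an FPT algorithm with an elementary dependence on $d$.
\end{corollary}

To prove Theorem~\ref{thm:hard}, we simulate a Turing machine on a shallow tree of finite automata (Sections~\ref{sec:broadcast} and~\ref{sec:counters}). We then translate the tree into a formula and a constraint graph (Section~\ref{sec:translate}).

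\subsection{Broadcast trees and programs}\label{sec:broadcast}

A \emph{machine} consists of finitely many states and directed transitions. A transition is \emph{silent}, or it \emph{sends} a letter $a$ (written $!a$), or it \emph{receives} a letter $a$ (written $?a$). A \emph{broadcast tree} is a rooted tree with a machine at every node. A \emph{global state} selects a state at every node. In a \emph{step}, either one node follows a silent transition, or one node follows a transition $!a$ while each of its children follows a transition $?a$. A \emph{move} is a step or the reverse of a step. Connectivity and components of global states refer to moves.

A \emph{program} over a finite alphabet $\Sigma$ is a machine whose transitions are silent or send one of the letters $\st{tick}$ and $(\gamma,\gamma')$, where $\gamma,\gamma'\in\Sigma$. We require programs to be deterministic: if two transitions leave the same state, then they send pairs with different first entries.

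A program runs on a circular tape with $N$ cells. A \emph{snapshot} $(p,w,h)$ consists of a state $p$, the tape contents $w\in\Sigma^N$ and a head position $h\in\mathbb Z_N$. Sending $\st{tick}$ increases $h$ by one. Sending $(\gamma,\gamma')$ is possible if $w_h=\gamma$, and it replaces this symbol by $\gamma'$. The \emph{snapshot graph} is the undirected graph that joins each snapshot to its successor.

Each snapshot has at most one successor. Hence, if $s$ has no successor, the snapshots whose run ends in $s$ are closed under successors and predecessors. They form the component of $s$, and this component is a tree (cf.~\cite{LP}).

By padding, some \PSPACE-complete language $L$ is decided by a deterministic Turing machine that stays within the cells of its input. We fix a program $P$ that simulates this machine. It marks the position of the machine's head on the tape, and it finds the left neighbor of a marked cell by trying all cells in turn with a second mark. When the machine accepts, $P$ erases the tape and halts. For an input $x$ and any $N>|x|$, put
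\[
s_\ini=(\st{start},\#x\square\cdots\square,0),\qquad s_\tar=(\st{accept},\#\square\cdots\square,0).
\]
The snapshot $s_\tar$ has no successor. Thus $x\in L$ if and only if $s_\ini$ and $s_\tar$ are connected in the snapshot graph.

\subsection{Tapes from counters, and counters from tapes}\label{sec:counters}

An \emph{$N$-counter} is a broadcast tree whose root has no receiving transitions and has four distinguished states $\st{in}$, $\st{out}$, $\st{zero}$ and $\st{nonzero}$. It comes with distinct components $K_i$, for $i\in\mathbb Z_N$, that satisfy two conditions.
\begin{enumerate}
\item[(C1)] Each $K_i$ contains a global state with the root in $\st{out}$. Changing only the root from $\st{out}$ to $\st{in}$ turns any such member of $K_i$ into a member of $K_{i+1}$. Changing only the root from $\st{in}$ to $\st{out}$ turns a member of $K_{i+1}$ into a member of $K_i$.
\item[(C2)] $K_i$ contains a global state with the root in $\st{zero}$ if and only if $i=0$, and one with the root in $\st{nonzero}$ if and only if $i\ne0$.
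\end{enumerate}

There is a 4-counter with two nodes. The root has the three transitions
\[
\st{in}\xrightarrow{!a}\st{out},\qquad \st{zero}\xrightarrow{!b}\st{out},\qquad \st{nonzero}\xrightarrow{!c}\st{out}.
\]
Its child has the state set $\mathbb Z_4$. It has a transition $?a$ from $i$ to $i+1$ for each $i$, a loop $?b$ at $0$, and a loop $?c$ at each $i\ne0$. We let $K_i$ be the component of $(\st{out},i)$.

Given a program $Q$ over $\Sigma$ and an $N$-counter $B$, we define a broadcast tree $T(Q,B)$. Its root carries $Q$ and has $N$ subtrees, called \emph{cells} and indexed by $\mathbb Z_N$. Each cell is a copy of $B$ whose root additionally stores a symbol. That is, the states of this root are pairs $(q,\delta)$ with $\delta\in\Sigma$, and its old transitions leave $\delta$ unchanged. For all $\gamma,\gamma',\delta\in\Sigma$ it gets the new transitions
\[
(\st{out},\delta)\xrightarrow{?\st{tick}}(\st{in},\delta),\qquad
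(\st{zero},\gamma)\xrightarrow{?(\gamma,\gamma')}(\st{zero},\gamma'),\qquad
(\st{nonzero},\delta)\xrightarrow{?(\gamma,\gamma')}(\st{nonzero},\delta).
\]
A global state \emph{represents} the snapshot $(p,w,h)$ if the root is in state $p$ and, for every $j$, cell $j$ stores $w_j$ and its counter is in $K_{h-j}$.

\begin{lemma}\label{lem:tape}
For each component of the snapshot graph of $Q$, the global states that represent its members form a component of $T(Q,B)$.
\end{lemma}

\begin{proof}
The moves inside a cell are the moves of $B$. They do not change the represented snapshot, and they connect all representatives of one snapshot. Silent transitions of the root have the same effect in both graphs. It remains to consider the letters sent by the root.

By (C1), sending $\st{tick}$ takes cell $j$ from $K_{h-j}$ to $K_{h+1-j}$ for every $j$, and the reverse move undoes this. Also by (C1), every snapshot has a representative in which all cells can receive $\st{tick}$.

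By (C2), cell $h$ can receive $(\gamma,\gamma')$ only in state $\st{zero}$, and every other cell can do so only in state $\st{nonzero}$. Some representative has all cells in these states. So the letter can be sent from some representative exactly if $w_h=\gamma$, and its only effect on the tape is to replace $w_h$ by $\gamma'$. Likewise, the reverse move requires $w_h=\gamma'$ and restores $\gamma$.

Hence every move from a representative keeps the snapshot or follows an edge of the snapshot graph, and every edge is realized by some move.
\end{proof}

\begin{lemma}\label{lem:counter}
There is a fixed program $P_0$ such that $T(P_0,B)$ is a $2^m$-counter whenever $B$ is an $N$-counter and $1\le m<N$.
\end{lemma}

\begin{proof}
The alphabet is $\{\#,\square,0,1\}$. For $i\in\mathbb Z_{2^m}$, let $w(i)$ be the tape with $\#$ in cell $0$, the binary digits of $i$ in cells $1,\dots,m$ (lowest first), and $\square$ elsewhere.

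No transition of $P_0$ leaves $\st{out}$. The states $\st{in}$, $\st{zero}$ and $\st{nonzero}$ are the starting points of three routines. Each routine first checks that the scanned symbol is $\#$, and then goes around the tape until it sees $\#$ again.
\begin{itemize}
\item The routine of $\st{in}$ adds one to the binary number, discards the last carry, and enters $\st{out}$.
\item The routine of $\st{zero}$ changes nothing, and enters $\st{out}$ if all digits were $0$.
\item The routine of $\st{nonzero}$ changes nothing, and enters $\st{out}$ if some digit was $1$.
\end{itemize}
A routine whose check fails halts in a separate state. The only symbols that $P_0$ ever changes are digits, and it changes them into digits.

Let $K_i$ consist of the representatives of all snapshots whose run ends in $(\st{out},w(i),0)$. By Lemma~\ref{lem:tape}, the sets $K_i$ are distinct components. Each of these snapshots has a tape of the form $w(i')$. Those in a distinguished state are therefore exactly
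\[
(\st{out},w(i),0),\qquad(\st{in},w(i-1),0),\qquad
\begin{cases}(\st{zero},w(0),0)&\text{if }i=0,\\ (\st{nonzero},w(i),0)&\text{if }i\ne0.\end{cases}
\]
Changing the state of the root changes only the first entry of the represented snapshot. So (C1) and (C2) hold.
\end{proof}

\begin{proposition}\label{prop:tree}
There is a finite set of machines with the following property. Given a word $x$ of length $n$, one can compute in polynomial time a broadcast tree over these machines, with at least $n$ nodes and depth $O(\log^*n)$, and two global states that are connected if and only if $x\in L$.
\end{proposition}

\begin{proof}
Let $B_2$ be the 4-counter above. For $m\ge3$ let $m'=\lceil\log_2(m+1)\rceil$, so that $2\le m'<m<2^{m'}\le2m$. By Lemma~\ref{lem:counter}, $B_m=T(P_0,B_{m'})$ is a $2^m$-counter. Its depth is $O(\log^*m)$. Its number of nodes satisfies $|B_m|\le1+2m|B_{m'}|$ and is thus $O(m^2)$.

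We output $T(P,B_m)$ for the least $m\ge2$ with $2^m>n$, together with representatives of $s_\ini$ and $s_\tar$. Representatives can be computed recursively, since any representative of $(\st{out},w(i),0)$ is a member of $K_i$. Correctness follows from Lemma~\ref{lem:tape}.

The machines that occur are $P$, the child of $B_2$, and the roots of the cells. The root of a cell is $P_0$ or the root of $B_2$, extended by a symbol from one of two fixed alphabets. So only finitely many machines are used.
\end{proof}

\subsection{From broadcast trees to constraint graphs}\label{sec:translate}

A broadcast changes many nodes at once, but a handshake turns it into a sequence of single changes. The proofs of the next two lemmas are given in Appendix~\ref{app}.

\begin{lemma}\label{lem:formula}
Given a broadcast tree over a fixed finite set of machines and two global states, one can compute in polynomial time an equivalent reconfiguration instance whose formula $\theta$ has the following form.
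\begin{enumerate}
\item[(i)] The variables are partitioned into nonempty groups of bounded size, one for each node.
\item[(ii)] Every clause is a 3-clause within one group, or a clause $\neg x\vee\neg x'$ within one group or between the groups of a parent and a child.
\item[(iii)] Every variable either occurs in exactly one 3-clause, positively, or occurs in exactly two 3-clauses, with opposite signs, and in no other clause.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:color}
3-SAT reconfiguration on formulas of treedepth $D$ reduces in polynomial time to 4-recoloring on graphs of treedepth at most $D+14$. The graph has at least as many vertices as the formula has variables.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Apply Lemma~\ref{lem:formula} to the tree of Proposition~\ref{prop:tree}. Replacing each node by a path through its group gives an elimination forest for $\theta$ of depth $O(\log^*n)$. This proves (b), and (c) follows from Lemma~\ref{lem:color}.

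For (a), we construct an \AND/\OR{} graph $G$ with one proper \OR{} vertex for each 3-clause of $\theta$. A variable that occurs in two 3-clauses becomes a blue edge between them. Now let $x$ be a variable that occurs in one 3-clause, with vertex $o$, and in $\Delta$ clauses with two literals. We add a \emph{chain}
\[
o,\ a_0,\ z_1,\ a_1,\ \dots,\ z_\Delta,\ a_\Delta
\]
of new \AND{} vertices, whose edges alternate in color and begin with blue. The variable $x$ is true if the first edge points to $o$. Each clause $\neg x\vee\neg x'$ becomes a red \emph{cross edge} between the chains of $x$ and $x'$. The $i$th cross edge of $x$ ends at $a_{i-1}$.

Some \AND{} vertices still lack red edges. The number of missing edge ends is even, because every \AND{} vertex needs two and every red edge supplies two. We pair up the missing ends. For each pair we supply both by red edges to a new \AND{} vertex, whose blue edge leads to a new \OR{} vertex with a loop. This completes $G$.

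Consider an alternating walk. If it enters one of the last-added \AND{} vertices by a red edge, then it can only continue to the looped \OR{} vertex, where it ends. Apart from this, a walk that has traversed a blue chain edge towards $o$ must continue along the chain towards $o$. A walk that has traversed a blue chain edge away from $o$ either continues in that direction, or takes a cross edge and turns towards the \OR{} vertex of the other chain.

It follows that the implication digraph of the \AND{} clauses is acyclic. Moreover, the alternating walks between proper \OR{} vertices are the single blue edges and one walk for each clause $\neg x\vee\neg x'$. As there are no red loops, we have $Z=U_0=\emptyset$ in Section~\ref{sec:remove}, and the formula $\psi$ defined there is exactly $\theta$.

To extend the two given solutions of $\theta$ to feasible orientations of $G$, we solve two instances of 2-SAT. Lemma~\ref{lem:psi} shows that the resulting instance of NCL is equivalent. Each node of the broadcast tree contributes boundedly many vertices to the \OR{} graph, and adjacent vertices come from equal or adjacent nodes. So the \OR-depth is $O(\log^*n)$, while $G$ has at least $n$ vertices.
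\end{proof}

\section{Reconfiguration parameterized by the number of additional clauses}\label{sec:dich}

Let $\Gamma$ be a finite set of Boolean relations. A \emph{$\Gamma$-constraint} is an expression $R(\xi_1,\dots,\xi_r)$, where $R\in\Gamma$ and each $\xi_i$ is a variable or a constant. Variables may be repeated. The constraint defines a relation on its distinct variables, and we call each connected component of this relation a \emph{piece} of $\Gamma$. Up to renaming there are finitely many pieces. We say that $\Gamma$ is \emph{stable} if all its pieces are definable by 2-CNF formulas, or all by IHSB$-$ formulas, or all by IHSB$+$ formulas. Our goal in this section is the following dichotomy.

\begin{theorem}\label{thm:dich}
Fix a finite set $\Gamma$ of Boolean relations, and consider the reconfiguration problem for conjunctions of $\Gamma$-constraints and $k$ additional 3-clauses. If $\Gamma$ is stable, the problem can be solved in time $8^k\cdot\poly(n)$. Otherwise it is \PSPACE-complete, even for $k\le1$.
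\end{theorem}

The language of 2-clauses is stable, so the theorem contains the $2^{O(k)}\cdot\poly(n)$ bound of~\cite{HHIKMS} for NCL. The Horn clause $\neg x\vee\neg y\vee z$ is a piece of none of the three kinds. Reconfiguration of Horn formulas is in $\mathsf P$~\cite{GKMP}, but we obtain the following.

\begin{corollary}
3-SAT reconfiguration is \PSPACE-complete on formulas in which all clauses but one are Horn.
\end{corollary}

\subsection{Stable languages}

Along a walk of solutions, each constraint stays within one piece. We answer no if some constraint has its initial and target values in different pieces. Otherwise we replace each constraint by a formula for its piece. Since $\Gamma$ is stable, the result $\varphi$ is 2-CNF, IHSB$-$ or IHSB$+$.

We also answer no if the two given solutions differ on the set $Z$ of Lemma~\ref{lem:geo}. Otherwise we apply Lemma~\ref{lem:proj}, where $\chi$ consists of the additional clauses and $|Y|\le3k$. Membership in $\Pi$ is an instance of 2-SAT, Horn-SAT or dual Horn-SAT. So a graph search in $\Pi$ takes time $8^k\cdot\poly(n)$.

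\subsection{Switchable implications}

A \emph{square} of a relation is the binary relation obtained by fixing all but two coordinates. A relation is \emph{\OR-free} if none of its squares is $\{01,10,11\}$, and \emph{\NAND-free} if none is $\{00,01,10\}$. If a square of a piece has exactly three members, then it is itself defined by a $\Gamma$-constraint. Indeed, the fourth tuple would lie in the same piece if it satisfied the constraint.

We use the hardness part of the known classification without additional clauses.

\begin{theorem}[\cite{GKMP,Sch}]\label{thm:gkmp}
Suppose that $\Gamma$ has a piece that is not definable in 2-CNF, a piece that is not \OR-free, and a piece that is not \NAND-free. Then reconfiguration for conjunctions of $\Gamma$-constraints is \PSPACE-complete.
\end{theorem}

In the terminology of~\cite{Sch}, the hypothesis implies that $\Gamma$ is not safely tight. Here we use that definability in 2-CNF is preserved by fixing coordinates and, by Lemma~\ref{lem:geo}, by passing to components.

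Now let $\Gamma$ be a language that is not stable and is not covered by Theorem~\ref{thm:gkmp}. Then all pieces are \OR-free or all are \NAND-free. By exchanging $0$ and $1$, we may assume that all are \OR-free. Some piece $D$ is not definable by an IHSB$-$ formula. We identify tuples with sets of coordinates, and write $S+i$ and $S-i$ for adding and removing a coordinate. The next lemma finds an implication in $D$ that holds locally but not globally.

\begin{lemma}\label{lem:structure}
There are coordinates $i\ne j$, a set $S$ containing neither of them, and a member $A\in D$ such that:
\begin{enumerate}
\item[(i)] $S$, $S+j$ and $S+j+i$ belong to $D$, but $S+i$ does not;
\item[(ii)] $i\in A$, and $S$ is joined to $A$ by a walk in $D$ all of whose members avoid $j$.
\end{enumerate}
Moreover, $D$ is not \NAND-free.
\end{lemma}

\begin{proof}
Since $D$ is \OR-free, an addition followed by a removal in a walk can be canceled or swapped. So any two members are joined by a walk that first removes and then adds coordinates. In particular, if $M$ is a member of least size, then every member reaches $M$ by removals alone.

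Write $i\Rightarrow j$ if every member that contains $i$ also contains $j$. Call a pair $(B,j)$ with $B\in D$ and $j\in B\setminus M$ \emph{stuck} if $B-j\notin D$ although no $i\in B-j$ satisfies $i\Rightarrow j$. We claim that there is a stuck pair.

Let $D'$ consist of all sets that contain $M$, are closed under $\Rightarrow$, and are contained in some member of $D$. This relation contains $D$ and is defined by an IHSB$-$ formula. So there is a set $B'\in D'\setminus D$. Let $B$ be a smallest member of $D$ containing $B'$, and let $j$ be the element of $B\setminus B'$ that is removed first on a descending walk from $B$ to $M$. No other $i\in B\setminus B'$ satisfies $i\Rightarrow j$, since $i$ is still present after $j$ has been removed. No $i\in B'$ does either, since $B'$ is closed. By the choice of $B$ we have $B-j\notin D$. Thus $(B,j)$ is stuck.

Now choose a stuck pair $(B,j)$ with $B$ as small as possible. The first step from $B$ towards $M$ removes some $i\ne j$. The pair $(B-i,j)$ is not stuck, so $S=B-i-j$ belongs to $D$. This gives (i). As $i\Rightarrow j$ fails, some member $A$ contains $i$ but not $j$. Both $S$ and $A$ descend to $M$, which gives (ii).

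Finally, suppose that $D$ is also \NAND-free. Then a consecutive addition and removal of different coordinates can be swapped in either order. We claim that a shortest walk flips no coordinate twice. Otherwise take a closest pair of flips of one coordinate; they have opposite directions. Each step between them can be moved in front of the first flip or behind the second, depending on its direction. The two flips then cancel, a contradiction.

By reordering a shortest walk between two members, we see that their intersection and their union lie in $D$. But then $S+i=S\cup(A\cap B)\in D$, contrary to (i).
\end{proof}

By the lemma, the implication $x\to y$ and the clause $\neg x\vee\neg y$ are both $\Gamma$-constraints. For variables $c,u,w$ we define a \emph{switch} $\mathrm{Sw}(c,u,w)$. It has a new variable $y_s$ for each coordinate $s$ of $D$, and on these variables a $\Gamma$-constraint that has $D$ as a piece. Its other constraints are
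\[
c\to y_i,\qquad y_j\to w,\qquad u\to y_s\ \ (s\in S),\qquad \neg u\vee\neg y_s\ \ (s\notin S+i+j).
\]
The tuple $y$ will start in $D$, so it always stays in $D$. The switch is \emph{at rest} if $c=0$ and $y=S$. It is \emph{armed} if $y_i=1$, and then it allows both values of $c$.

\begin{lemma}\label{lem:switch}
A switch enforces $c\wedge u\to w$. At rest it allows all values of $u$ and $w$. If it is at rest and $u\to w$ holds, then it can be armed by flipping only the variables $y_s$.
\end{lemma}

\begin{proof}
If $c=u=1$, then $y$ is $S+i$ or $S+i+j$. The former is not in $D$, so $w=1$. The second statement is immediate. For the third, if $u=0$ we move $y$ from $S$ to $A$ along a walk that avoids $j$. If $u=w=1$, we add $j$ and then $i$.
\end{proof}

We can also switch a clause $z\wedge z'\to w$ with two premises. For a new variable $t$, the switches $\mathrm{Sw}(c,z,t)$ and $\mathrm{Sw}(t,z',w)$ together enforce $c\wedge z\wedge z'\to w$. When both are at rest, they allow all values of $z,z',w$. Suppose that these values satisfy the clause. If $z=0$, we arm the first switch. If $z=1$, we arm the second switch, set $t=1$, and then arm the first. In both cases $c$ can now be set to $1$. We call this \emph{arming} the clause. Reversing these flips while $c=0$ returns both switches to rest.

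\subsection{One clause as a clock}

We reduce from the following problem. The proof uses the Euler tour of Lange, McKenzie and Tapp~\cite{LMT}.

\begin{lemma}\label{lem:orbit}
Given circuits for a permutation $f$ of $\{0,1\}^m$ and for $f^{-1}$, and strings $\alpha$ and $\beta$, it is \PSPACE-hard to decide whether $\beta$ lies in the orbit of $\alpha$.
\end{lemma}

\begin{proof}
The snapshot graph of the program $P$ from Section~\ref{sec:broadcast} has degree at most some constant $\Delta$, and neighbors can be listed in polynomial time. Consider pairs $(s,\ell)$ of a snapshot and an index $\ell\in\mathbb Z_\Delta$. Let $\iota$ exchange $(s,\ell)$ and $(s',\ell')$ if $s'$ is the $\ell$th neighbor of $s$ and $s$ is the $\ell'$th neighbor of $s'$, and let it fix all other pairs. Put $\rho(s,\ell)=(s,\ell+1)$ and $f=\rho\circ\iota$. Strings that encode no pair are fixed by $f$.

Both $f$ and $f^{-1}=\iota\circ\rho^{-1}$ have circuits that can be constructed in polynomial time. An orbit stays within one component of the snapshot graph. If the component is a tree, the orbit walks around it and visits all its pairs. The component of $s_\tar$ is a tree, so we can take $\alpha=(s_\ini,0)$ and $\beta=(s_\tar,0)$.
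\end{proof}

\begin{proof}[Proof of the hardness in Theorem~\ref{thm:dich}]
A \emph{wire} is a pair of variables $(\omega_0,\omega_1)$. It \emph{contains} the bit $b$ if $\omega_b=1$, and it \emph{holds exactly} $b$ if in addition $\omega_{1-b}=0$. A \emph{register} consists of $m$ wires, and we use the same terms for strings. We create three registers $X_r$ and three \emph{clock} variables $c_r$, for $r\in\mathbb Z_3$. The only additional clause is
\[
c_0\vee c_1\vee c_2.
\]

Put $f_0=f$, and let $f_1$ and $f_2$ be the identity. \emph{Block} $r$ consists of a circuit for $f_r$ from $X_{r-1}$ to $X_r$ and a circuit for $f_r^{-1}$ from $X_r$ to $X_{r-1}$. Each gate gets a new wire. A binary gate $g$ with input wires $\omega,\omega'$ and output wire $\omega''$ is expressed by the four clauses $\omega_b\wedge\omega'_{b'}\to\omega''_{g(b,b')}$. The outputs of a circuit are copied to the register by implications. All clauses of block $r$ are realized by switches controlled by $c_r$. So apart from the additional clause, the formula consists of $\Gamma$-constraints.

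For a string $\gamma$, we define an assignment $[r,\gamma]$ as follows. Only the clock $c_r$ is true. The registers $X_{r-1}$ and $X_r$ hold exactly $\gamma$ and $f_r(\gamma)$. The wires of block $r$ hold exactly the values of their gates, and its clauses are armed in a fixed way. The variables of all other wires are false, and the other two blocks are at rest. This is a solution. We claim that $[0,\alpha]$ and $[0,\beta]$ are connected if and only if $\beta$ lies in the orbit $O$ of $\alpha$.

\emph{If.} In $[r,\gamma]$, the register $X_{r+1}$ and the wires of block $r+1$ are unconstrained. Write $f_{r+1}(f_r(\gamma))$ into this register and the gate values into these wires. Arm block $r+1$, set $c_{r+1}=1$, and then set $c_r=0$. Return block $r$ to rest, and clear its wires and $X_{r-1}$. We have reached $[r+1,f_r(\gamma)]$. Three such rounds lead from $[0,\gamma]$ to $[0,f(\gamma)]$.

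\emph{Only if.} Call a register \emph{good} if it contains some string of $O$. Suppose that $c_r=1$ and that one of $X_{r-1}$ and $X_r$ is good. Then the other is good as well, because the clauses of block $r$ are enforced and $O$ is closed under $f_r$ and $f_r^{-1}$.

We show that the following holds along every walk from $[0,\alpha]$: whenever $c_r=1$, both $X_{r-1}$ and $X_r$ are good. It holds initially. A flip of a variable that is not a clock leaves one of these two registers unchanged, so both remain good. Setting a clock to false is harmless. Suppose that $c_r$ is set to true. By the additional clause, some other clock $c_{r'}$ was already true. Blocks $r$ and $r'$ share a register, and this register is good. Hence both registers of block $r$ are good.

In $[0,\beta]$ the clock $c_0$ is true, and $\beta$ is the only string that $X_2$ contains. So if this assignment is reached, then $\beta\in O$.
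\end{proof}

\section{Conclusion}\label{sec:concl}

We studied how much \OR{} is needed to capture \PSPACE. Next to \AND{} vertices, the \OR{} vertices must interact to depth $\Theta(\log^*n)$. Next to an arbitrary finite Boolean language, either a bounded number of \OR{} constraints is harmless or a single one suffices, assuming $\mathsf P\ne\PSPACE$. Our bounds on the depth match only up to a constant factor, and our hard constraint graphs are not planar. It would be interesting to know whether planar NCL admits an elementary dependence on the \OR-depth, and which constraint languages over larger domains tolerate a few additional constraints.

\appendix
\section{Proofs Omitted from Section~\ref{sec:hard}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:formula}]
We proceed in three steps. By adding isolated states, we may assume that every machine has at least three states.

\emph{Step 1: handshakes.} For each node $v$ we define an undirected graph $Q_v$, whose vertices we call \emph{values}. It contains the states of the machine of $v$, and each silent transition becomes an edge. A sending transition $t$ from $p$ to $p'$ becomes a path $p,t^1,t^2,t^3,p'$. A receiving transition $r$ from $q$ to $q'$ becomes a path $q,r^1,r^2,q'$. We call the values $r^1$ and $r^2$ \emph{busy}.

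The value of a node restricts the value of each child as follows, where $t$ and $r$ must carry the same letter.
\begin{center}
\begin{tabular}{l|l}
\toprule
Value of the parent & Allowed values of the child\\
\midrule
$t^1$ & any $r^1$, or any value that is not busy\\
$t^2$ & any $r^1$ or $r^2$\\
$t^3$ & any $r^2$, or any value that is not busy\\
any other value & any value that is not busy\\
\bottomrule
\end{tabular}
\end{center}
A \emph{placement} gives every node a value subject to these restrictions. It may be changed by moving one node $v$ along an edge of $Q_v$.

Every global state is a placement. To simulate a broadcast, we move the sender to $t^1$, its children to their values $r^1$, the sender to $t^2$, the children to $r^2$, the sender to $t^3$, the children to $q'$, and the sender to $p'$.

Conversely, we map each placement to a global state. We send $t^1$ and $t^2$ to $p$, and $t^3$ to $p'$. We send $r^1$ and $r^2$ to $q'$ if the parent is at some $t^3$, and to $q$ otherwise. The possible changes have the following effects.
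\begin{itemize}
\item The edges $pt^1$ and $t^3p'$ can be used only if no child is busy, and $t^1t^2$ only if every child is at some $r^1$. The image does not change.
\item The edge $t^2t^3$ can be used only if every child is at some $r^2$ with the letter of $t$. The image changes by a broadcast or its reverse.
\item The edges $qr^1$, $r^1r^2$ and $r^2q'$ can be used only if the parent is at some $t^1$, $t^2$ and $t^3$, respectively. The image does not change.
\item A silent edge changes the image by a silent move.
\end{itemize}
So two global states are connected if and only if they are connected as placements.

\emph{Step 2: Boolean variables.} Introduce a variable $x_{v,q}$ for each node $v$ and each value $q$ of $Q_v$, and the clause $\bigvee_q x_{v,q}$ for each $v$. Add a negative 2-clause for each forbidden pair of values of a parent and a child, and for each pair of distinct non-adjacent values of one node.

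A placement corresponds to the solution in which exactly its variables are true. Moving $v$ from $q$ to $q'$ is simulated by setting $x_{v,q'}$ to true and then $x_{v,q}$ to false. Conversely, choosing one true variable for each node in a solution gives a placement. All placements chosen from one solution are connected, because the true values of each node are pairwise adjacent. Two adjacent solutions have a common choice, namely any choice from the smaller one. Hence connectivity is preserved in both directions.

\emph{Step 3: splitting.} As long as some clause has more than three literals, write it as $E\vee F$, where $E$ has two literals. Replace it by $E\vee y$ and $\neg y\vee F$ for a new variable $y$, which joins the group of the same node. The old solutions are the restrictions of the new ones, and two extensions of one old solution are adjacent. Two adjacent old solutions have a common true literal in $E\vee F$, so they have a common value of $y$. Thus connectivity is preserved again. The resulting formula satisfies (i)--(iii).
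\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:color}]
We first use lists of colors, with paths in the style of~\cite{BC}. Each variable becomes a vertex with list $\{1,2\}$, where $1$ stands for true. A clause with $\ell\le3$ literals becomes a vertex with list $\{1,\dots,\ell\}$, whose color will point to a true literal.

Let the $j$th literal of a clause belong to the variable $x$, and let $b$ be the color of $x$ that makes this literal false. Put
\[
(\kappa_0,\dots,\kappa_t)=
\begin{cases}(j,4,b)&\text{if }j\ne b,\\ (j,4,3,b)&\text{if }j=b.\end{cases}
\]
Join the clause to $x$ by a path with inner vertices $p_1,\dots,p_t$, where $p_i$ has the list $\{\kappa_{i-1},\kappa_i\}$. Say that $p_i$ is \emph{forward} if it has color $\kappa_i$.

The path imposes exactly three conditions. If the clause has color $j$, then $p_1$ is forward. If $p_i$ is forward and $i<t$, then $p_{i+1}$ is forward. If $p_t$ is forward, then $x$ does not have color $b$. So the forward vertices form a suffix, and the only forbidden pair of end colors is $(j,b)$.

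For each allowed pair of end colors, the colorings of the inner vertices are connected. Two allowed pairs that differ at one end have a common coloring of the inner vertices. Indeed, if neither pair gives $x$ the color $b$, we make all inner vertices forward. Otherwise neither pair gives the clause the color $j$, and we make none of them forward.

Thus the paths only enforce that each clause points to a true literal. A pointer can move freely among the true literals of its clause. Two adjacent solutions have a common true literal in every clause. It follows that two list colorings are connected if and only if the corresponding solutions are.

To remove the lists, add a clique on four vertices with the colors $1,2,3,4$, and join every other vertex to the colors missing from its list. The clique can never be recolored. We obtain an elimination forest by placing the clique above the forest of the formula. Below the deepest variable of each clause we hang the at most ten vertices that belong to this clause and its paths. The depth is at most $D+14$.
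\end{proof}

\end{document}
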